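\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Clique}{\mathsf{Clique}}
\newcommand{\OV}{\mathsf{OV}}
\newcommand{\AND}{\textsf{AND}}
\newcommand{\OR}{\textsf{OR}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb E}
\newcommand{\Rr}{\mathcal R}

\title{The Switching Lemma Is Enough\\ for Hypercliques of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $r$-uniform hypergraph on $m$ vertices, the hyperclique problem asks for $\ell$ vertices all of whose $r$-subsets are edges.
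Trying every candidate takes at most $m^\ell$ gates in depth two.
Chukhin (2026) proved that depth-$h$ circuits need $m^{\Omega(\ell)}$ gates for $\ell$ as large as $m^{1/h-\varepsilon}$, with an exponent that approaches $\ell$ when $r$ is large and $\ell=m^{o(1)}$.
His proof uses biased Fourier analysis and Tal's bound on Fourier tails.

We give a short proof whose only outside ingredient is H{\aa}stad's switching lemma.
We apply a random restriction to the \emph{vertices} of a hypergraph, and we plant a hyperclique on the vertices that remain free.
The proof recovers Chukhin's exponent exactly.
It also gains one layer: for every $r$, the bound $m^{\Omega(\ell)}$ holds up to $\ell=m^{1/(h-1)-\varepsilon}$, a range that Chukhin reached for graphs by a separate argument.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Much of fine-grained complexity rests on hypotheses stating that exhaustive search cannot be improved substantially.
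Such hypotheses can fail: in November 2026, three papers announced faster algorithms for finding hypercliques~\cite{Fis26,ALPPW26,CIMY26}.
For constant-depth circuits, however, limits on such improvements can be proved unconditionally.
This paper shows that a recent result of this kind has an elementary proof.

\subsection{Cliques and Hypercliques in Constant Depth}

The function $\ell$-$\Clique^r_m$ has a variable $x_e$ for each $r$-subset $e$ of an $m$-element vertex set.
It equals one if there is an \emph{$\ell$-hyperclique}, that is, a set of $\ell$ vertices with $x_e=1$ for each of its $r$-subsets~$e$.
The case $r=2$ is the clique problem for graphs.
One \AND{} gate per candidate and one \OR{} gate on top compute the function with $\binom m\ell+1$ gates.

For graphs and $\ell\leq\log m$, Beame~\cite{Bea90} proved a lower bound $m^{\Omega_h(\ell)}$, whose exponent decays with the depth~$h$.
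For constant~$\ell$, Rossman~\cite{Ros08} obtained $m^{\ell/4}$ at every fixed depth, and Amano~\cite{Ama10} obtained $m^{\ell(1-O(\log r/r))}$ wires for hypergraphs.
Li, Razborov, and Rossman~\cite{LRR17} developed the method for arbitrary fixed subgraphs.
These three works plant a witness in a sparse random instance and apply the switching lemma~\cite{Has86} to the edge variables.

\subsection{Hypercliques of Growing Size}

When $\ell$ is polynomial in~$m$, the relevant random hypergraphs are dense.
Chukhin~\cite{Chu26} handled this regime with Fourier analysis.
Put
\[ c_r=\left(1-\frac1r\right)r^{-1/(r-1)}, \]
so that $c_2=1/4$ and $c_r\to1$ as $r\to\infty$.
His main theorem~\cite[Theorems~1.1 and~5.1]{Chu26} states that, for fixed $h,r\geq2$ and $\varepsilon,\eta>0$ and all sufficiently large $\ell\leq m^{1/h-\varepsilon}$, depth-$h$ circuits for $\ell$-$\Clique^r_m$ need more than
\begin{equation}\label{eq:chukhin}
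m^{(c_r(h\varepsilon)^{r/(r-1)}-\eta)\ell}
\end{equation}
gates.

His proof plants a unique hyperclique and follows a monomial down the circuit to a step at which it first touches many planted vertices.
The hard part is to show that a given gate rarely contains such a step.
For this, he differentiates along edge covers, expresses the derivatives in the $p$-biased Fourier basis, and counts the covers inside each Fourier character.
The characters of high degree are controlled by a biased version of Tal's tail bound~\cite{Tal17}, which in turn rests on the multi-switching lemma~\cite{Has14}.

\subsection{Our Results}

We prove the bound~\eqref{eq:chukhin} from the ordinary switching lemma, and we prove it for circuits of depth $h+1$.

\begin{theorem}[Informal version of Theorem~\ref{thm:formal}]\label{thm:informal}
Fix integers $h,r\geq2$ and a real $\varepsilon>0$.
Depth-$h$ circuits for $\ell$-$\Clique^r_m$ need $m^{\Omega_{h,r,\varepsilon}(\ell)}$ gates for all sufficiently large $\ell\leq m^{1/(h-1)-\varepsilon}$.
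They need $m^{(c_r-o(1))\ell}$ gates when $\ell\to\infty$ and $\ell=m^{o(1)}$.
\end{theorem}

The proof has no Fourier analysis, derivatives, or edge covers, and the planted hyperclique need not be unique.
It also covers the range $\ell\leq m^{1/(h-1)-\varepsilon}$ for graphs, for which~\cite[Theorem~6.1]{Chu26} uses an additional multipartite planting.
In this range, the coefficient of~$\ell$ in the exponent improves from $(h-1)^2\varepsilon^2/48$ to any constant below $(h-1)^2\varepsilon^2/4$.

\paragraph{Application to Orthogonal Vectors.}
The function $k$-$\OV_{n,d}$ takes $k$ lists of $n$ vectors from $\bits^d$ and accepts if some $k$ vectors, one per list, have no common coordinate equal to one.
The reduction of Choudhury, Limaye, Sreenivasaiah, and Srinivasan~\cite{CLSS26} now gives an elementary proof of the following result as well.

\begin{corollary}[{\cite[Theorem~1.3]{Chu26}}]\label{cor:ov}
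For all $h\geq1$ and $\varepsilon>0$ there is a constant~$\kappa$ such that, for every fixed $k\geq2$, all sufficiently large~$n$, and all $d\geq(\log n)^\kappa$, depth-$h$ circuits for $k$-$\OV_{n,d}$ need at least $n^{k(1-\varepsilon)}$ gates.
\end{corollary}

\paragraph{Relation to earlier proofs.}
The plan of planting a witness and locating a bottleneck gate is Rossman's~\cite{Ros08}, and gate prefixes come from~\cite{LRR17}.
Restrictions that select a random set of vertices, and leave the edges inside it free, appear already in~\cite{Bea90}.
From Chukhin~\cite{Chu26} we take the tracing of a monomial to a union of two small hypercliques, the cost of adding edges (Lemma~\ref{lem:adding}), the optimization of the exponent, and the idea of saving a layer by starting at a child of the output.

The closest later work is that of Lin~\cite{Lin26} on planted $k$-\textsf{XOR} and $k$-\textsf{SUM}.
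Lin attaches a selector bit to each entry of a list and combines Chukhin's tracing with the switching lemma on these bits; related selectors appear in~\cite{BOW08,Dat26}.
That argument assumes that deleting one planted entry restores the unplanted distribution, which fails for a hyperclique, and its exponent $k/(100h)$ decays with the depth.
Our contribution is to let selectors delete vertices, and to trace them \emph{together with} variables for the planted edges.
The selectors let us use the switching lemma at any edge density, and the edge variables give the full exponent.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} collects standard tools.
Section~\ref{sec:planting} proves three short lemmas, which Section~\ref{sec:hypercliques} combines into the main theorem.
Section~\ref{sec:ov} deduces Corollary~\ref{cor:ov}, and Section~\ref{sec:open} poses a question.

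\paragraph{Use of AI tools.}
This paper, including its proofs, was written by an AI model.

\section{Overview of the Proof}\label{sec:overview}

We fix a threshold $s=\Theta(\ell)$ and compare an upper and a lower bound on the degrees of the gates.

\paragraph{Step 1: restrict the vertices.}
Fix any hypergraph~$X$, and give each vertex~$u$ a bit~$y_u$ that says whether $u$ is kept or deleted.
The circuit becomes a function of these $m$ bits, and each of its inputs depends on at most $r$ of them.
A standard random restriction leaves a set~$A$ of about $3\ell$ bits free.
By the switching lemma, a given gate below the output retains degree at least~$v$ with probability at most about $(\ell^{h-1}/m)^v$.
This holds for every fixed~$X$, however dense.

\paragraph{Step 2: plant on the free vertices.}
Take a random hypergraph~$G$ whose edge probability~$p$ is too small for $\ell$-hypercliques to appear, and add all edges inside~$A$.
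The circuit now rejects if few vertices of~$A$ are kept, and it accepts if few are deleted.
This forces some child of the output to have degree greater than~$s$.
It does not yet contradict Step~1, because the hypergraph now depends on the restriction.

\paragraph{Step 3: discard most of the planted edges.}
At the first place where the degree exceeds~$s$, two monomials on vertex sets $B_1,B_2$ of size at most~$s$ are multiplied.
By giving each planted edge a variable, we see that the product needs only planted edges inside~$B_1$ or inside~$B_2$.
So adding some of these edges to~$G$ already produces degree $v=|B_1\cup B_2|$.

\paragraph{Step 4: pay for the remaining edges.}
Allowing edges from a fixed set~$K$ to be added to~$G$ raises the probability of any event by a factor of at most $p^{-|K|}$.
For the edges of Step~3, this factor is smaller than $(m/\ell^{h-1})^v$ by $m^{\Omega(\ell)}$.
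Hence a given gate plays the role of Step~3 with probability $m^{-\Omega(\ell)}$, and the circuit needs $m^{\Omega(\ell)}$ gates.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[m]=\{1,\ldots,m\}$.
A \emph{hypergraph} is a set of $r$-subsets of~$[m]$, called \emph{edges}.
For $B\subseteq[m]$, the hypergraph~$K_B$ consists of all $r$-subsets of~$B$.
A random hypergraph $G\sim\mu_p$ contains each edge independently with probability~$p$.
We use the inequality $\binom jr\leq(j/\ell)^r\binom\ell r$ for $0\leq j\leq\ell$.

\subsection{Boolean Circuits}

Our circuits consist of \AND{} and \OR{} gates of unbounded fan-in.
Their inputs are literals and constants, unless stated otherwise, and inputs do not count as gates.
The \emph{depth} of a gate is the largest number of gates on a path ending at it.
In a \emph{depth-$h$ circuit}, every gate has depth at most~$h$.
We discard gates with no path to the output, so every nonoutput gate has depth at most $h-1$.

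Order the children of each gate.
If an \OR{} gate has children $g_1,\ldots,g_t$, its \emph{prefixes} are the functions $f_j=g_1\vee\cdots\vee g_j$ for $0\leq j\leq t$.
The prefixes of an \AND{} gate are defined with $\wedge$ in place of~$\vee$.
Thus $f_0$ is constant, $f_t$ is the function of the gate, and
\begin{equation}\label{eq:prefix}
f_j=f_{j-1}g_j\quad\text{for \AND},\qquad f_j=f_{j-1}+g_j-f_{j-1}g_j\quad\text{for \OR}.
\end{equation}

\subsection{Multilinear Polynomials}

A function $f\colon\bits^A\to\mathbb R$ is a unique linear combination of the products $y^B=\prod_{u\in B}y_u$ with $B\subseteq A$, which multiply by the rule $y^{B_1}y^{B_2}=y^{B_1\cup B_2}$.
The \emph{monomials of~$f$} are the products with nonzero coefficients, and $\deg f$ is the largest $|B|$ among them, with $\deg0=0$.
A decision tree of depth~$D$ computes a function of degree at most~$D$, namely the sum of the indicators of its accepting paths.

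\begin{fact}\label{fact:ball}
If a nonzero function $f\colon\bits^A\to\mathbb R$ vanishes at all points with at most $s$ ones, or at all points with at most $s$ zeros, then $\deg f>s$.
\end{fact}
\begin{proof}
Take a monomial $y^B$ of~$f$ with $B$ minimal under inclusion.
Its coefficient is the value of~$f$ at the indicator vector of~$B$, so $|B|>s$ in the first case.
The substitution $y_u\mapsto1-y_u$ preserves the degree and exchanges the two cases.
\end{proof}

\subsection{The Switching Lemma}

A random restriction $\rho\sim\Rr_q$ independently leaves each variable \emph{free} with probability~$q$ and otherwise fixes it to a uniformly random bit.
We write $f|_\rho$ for the resulting function of the free variables.

The \emph{canonical decision tree} of an ordered DNF under~$\rho$ takes the first term not yet falsified and queries all its unassigned variables.
It accepts if this term is satisfied and repeats otherwise, rejecting when no term is left.
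In particular, the tree finds the first satisfied term, if there is one.

\begin{theorem}[H{\aa}stad~\cite{Has86}; in this form, {\cite[Lemma~1]{Tha22}}]\label{thm:switching}
Let $w,v\geq1$ be integers, and let $0<q<1/9$.
If every term of a DNF has at most $w$ literals, then its canonical decision tree under $\rho\sim\Rr_q$ has depth at least~$v$ with probability at most $(9qw)^v$.
\end{theorem}

The usual layer-by-layer application gives the following.

\begin{lemma}\label{lem:layers}
Let $i,v\geq1$ and $D\geq w\geq1$ be integers, and let $0<q<1$.
Consider a circuit with $S$ gates whose inputs are decision trees of depth at most~$w$, and let $\alpha$ be a gate of depth at most~$i$.
Then
\[ \Pr_{\rho\sim\Rr_q}\bigl[\text{some prefix $f$ of $\alpha$ has $\deg(f|_\rho)\geq v$}\bigr]\leq\bigl(9qw(18D)^{i-1}\bigr)^v+S2^{-D}. \]
\end{lemma}
\begin{proof}
We may assume $9qw(18D)^{i-1}<1$, and we use induction on~$i$.

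Suppose that $\alpha$ has depth one.
Negation preserves degree and decision tree depth, so by De~Morgan's laws we may assume that $\alpha$ is an \OR{} gate.
Write each child as the \OR{} of its accepting paths, and list these terms child by child.
The first satisfied term determines the values of all prefixes.
So, by Theorem~\ref{thm:switching}, except with probability $(9qw)^v$, all restricted prefixes have decision trees of depth less than~$v$.

Now suppose that $\alpha$ has depth at least two.
Sample $\rho$ by applying $\Rr_{1/(18w)}$ and then $\Rr_{18wq}$.
Let $S_1$ be the number of gates of depth one.
By the previous paragraph, except with probability $S_12^{-D}$, the first stage turns all of them into decision trees of depth at most~$D$.
Regard these trees as inputs, and apply the induction hypothesis with $(i-1,D,18wq,S-S_1)$ in place of $(i,w,q,S)$.
It bounds the remaining probability by $(9qw(18D)^{i-1})^v+(S-S_1)2^{-D}$.
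\end{proof}

\section{Planting a Hyperclique on the Free Vertices}\label{sec:planting}

Throughout this section, $2\leq r\leq s<\ell\leq m$ are integers, $C$ is a circuit computing $\ell$-$\Clique^r_m$, and
\[ p=m^{-\ell/\binom\ell r}. \]
For a hypergraph~$X$ and $y\in\bits^m$, let $X[y]=\{e\in X:y^e=1\}$ be the set of edges that survive the deletion of all vertices~$u$ with $y_u=0$.
For a function~$f$ of the edge variables, put $f^X(y)=f(X[y])$.
For a gate~$\alpha$ of~$C$ and a restriction~$\rho$ of $y_1,\ldots,y_m$, put
\[ \deg(\alpha,X,\rho)=\max\bigl\{\deg(f^X|_\rho):\text{$f$ is a prefix of $\alpha$}\bigr\}. \]

\subsection{Every Hyperclique Uses Many Planted Vertices}

Call a hypergraph~$G$ \emph{good} for a set $A\subseteq[m]$ if every $\ell$-hyperclique of $G\cup K_A$ has more than $s$ vertices in~$A$.

\begin{lemma}\label{lem:good}
For every $A\subseteq[m]$, a hypergraph $G\sim\mu_p$ is good for~$A$ with probability at least $1-2^{|A|}/(\ell-s)!$.
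\end{lemma}
\begin{proof}
Fix $B\subseteq A$ of size $j\leq s$.
At most $m^{\ell-j}/(\ell-j)!$ sets of $\ell$ vertices meet~$A$ exactly in~$B$.
Since $\binom jr\leq\frac j\ell\binom\ell r$, each is a hyperclique of $G\cup K_A$ with probability $p^{\binom\ell r-\binom jr}\leq m^{-(\ell-j)}$.
Now sum over the at most $2^{|A|}$ sets~$B$.
\end{proof}

\subsection{Tracing Vertices and Edges Together}

The next lemma is deterministic.
It carries out Steps~2 and~3 of the overview.

\begin{lemma}\label{lem:trace}
Let $\rho$ be a restriction whose set~$A$ of free vertices has size at least $2\ell$, and let $G$ be good for~$A$.
Then there are a nonoutput gate~$\alpha$, sets $B_1,B_2\subseteq A$ with $|B_1|,|B_2|\leq s<|B_1\cup B_2|$, and a hypergraph~$X$ such that
\[ G\subseteq X\subseteq G\cup K_{B_1}\cup K_{B_2}\qquad\text{and}\qquad\deg(\alpha,X,\rho)\geq|B_1\cup B_2|. \]
\end{lemma}
\begin{proof}
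Introduce a variable~$z_e$ for each $e\in K_A\setminus G$, and put $G_z=G\cup\{e:z_e=1\}$.
View every input, gate, and prefix~$f$ of~$C$ as the function $(y,z)\mapsto(f^{G_z}|_\rho)(y)$, where $y\in\bits^A$.
The variable~$x_e$ then becomes $0$, $y^{e\cap A}$, or $y^ez_e$.
The monomials
\begin{equation}\label{eq:shape}
y^Bz^E\qquad\text{with }E\subseteq K_B
\end{equation}
include the constant one and are closed under multiplication.
Hence, by~\eqref{eq:prefix}, all monomials of all inputs, gates, and prefixes have this form.
The \emph{$y$-degree} of a function is the largest $|B|$ among its monomials.
Every input has $y$-degree at most $r\leq s$.

We first find a nonoutput gate of $y$-degree greater than~$s$.
For this paragraph, set every $z_e$ to one, which does not increase $y$-degrees, and let $F(y)$ be the output of~$C$.
If $y$ has at most $s$ ones, then $F(y)=0$, because $G$ is good.
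If $y$ has at most $s$ zeros, then $F(y)=1$, because at least $\ell$ vertices of~$A$ are kept.
By Fact~\ref{fact:ball}, $\deg F>s$, so the output is a gate.
If it is an \OR{} gate, take a child~$g$ that equals one at the all-ones point; since $g\leq F$, Fact~\ref{fact:ball} applies to~$g$.
If it is an \AND{} gate, take a child~$g$ that equals zero at the all-zeros point; since $g\geq F$, Fact~\ref{fact:ball} applies to $1-g$.
In both cases $\deg g>s$, so this child is the required gate.

Now let $z$ vary again.
Among the nonoutput gates of $y$-degree greater than~$s$, choose $\alpha$ of least depth, and let $f_j$ be its first prefix of $y$-degree greater than~$s$.
Both the previous prefix $f_{j-1}$ and the child~$g_j$ have $y$-degree at most~$s$.
Choose a monomial $y^Bz^E$ of~$f_j$ with $|B|>s$, taking $E$ minimal under inclusion for this~$B$.
By~\eqref{eq:prefix}, it is the product of a monomial $y^{B_1}z^{E_1}$ of $f_{j-1}$ and a monomial $y^{B_2}z^{E_2}$ of~$g_j$.
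Thus $B=B_1\cup B_2$ with $|B_1|,|B_2|\leq s$, and \eqref{eq:shape} gives $E=E_1\cup E_2\subseteq K_{B_1}\cup K_{B_2}$.

Put $X=G\cup E$, that is, set $z$ to the indicator vector of~$E$.
The coefficient of~$y^B$ in $f_j^X|_\rho$ is the sum of the coefficients of $y^Bz^{E'}$ in~$f_j$ over all $E'\subseteq E$.
By minimality, exactly one summand is nonzero, so $\deg(f_j^X|_\rho)\geq|B|$.
\end{proof}

\subsection{The Cost of Adding Edges}

The hypergraph~$X$ of Lemma~\ref{lem:trace} need not be distributed as~$\mu_p$.
The following observation, implicit in the proof of~\cite[Lemma~4.3]{Chu26}, bounds the resulting loss.

\begin{lemma}\label{lem:adding}
For every hypergraph~$K$ and every family~$\mathcal X$ of hypergraphs,
\[ \Pr_{G\sim\mu_p}\bigl[G\subseteq X\subseteq G\cup K\text{ for some }X\in\mathcal X\bigr]\leq p^{-|K|}\mu_p(\mathcal X). \]
\end{lemma}
\begin{proof}
For a fixed~$X$, the two inclusions say that $G$ agrees with~$X$ outside $X\cap K$.
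This has probability $p^{-|X\cap K|}\mu_p(X)\leq p^{-|K|}\mu_p(X)$.
Now sum over $X\in\mathcal X$.
\end{proof}

\section{The Hyperclique Bound at Every Fixed Depth}\label{sec:hypercliques}

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:formal}
For all integers $h,r\geq2$ and reals $\varepsilon,\eta>0$, there is an integer~$\ell_0$ with the following property.
Whenever $\ell_0\leq\ell\leq m^{1/(h-1)-\varepsilon}$, the number of gates in any depth-$h$ circuit for $\ell$-$\Clique^r_m$ exceeds
\[ m^{(c_r((h-1)\varepsilon)^{r/(r-1)}-\eta)\ell}. \]
\end{theorem}

A depth-$h$ circuit is also a depth-$(h+1)$ circuit, so the theorem with $h+1$ in place of~$h$ gives~\eqref{eq:chukhin}, with the same range and the same exponent.
The first claim of Theorem~\ref{thm:informal} follows by taking $\eta$ small, and the second by letting $(h-1)\varepsilon\to1$ and $\eta\to0$.

\begin{proof}
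Put $a=(h-1)\varepsilon$, so that $\ell^{h-1}\leq m^{1-a}$.
We may assume $a<1$, as otherwise the range contains no $\ell\geq2$.
Fix $0<b<a$ so close to~$a$ that $c=c_rb^{r/(r-1)}$ is at least $c_ra^{r/(r-1)}-\eta/2$.
The number $\gamma=(b/r)^{1/(r-1)}$ satisfies
\[ 0<\gamma<1,\qquad r\gamma^{r-1}=b,\qquad b\gamma-\gamma^r=c. \]
Take $\ell_0$ sufficiently large in terms of these constants; then $m\geq\ell\geq\ell_0$ is large too.
Put
\[ s=\lfloor\gamma\ell\rfloor,\qquad p=m^{-\ell/\binom\ell r},\qquad q=3\ell/m,\qquad D=\lceil4\ell\log m\rceil, \]
so that $r\leq s<\ell$ and $q<1$.
Let $C$ be a depth-$h$ circuit for $\ell$-$\Clique^r_m$ with $S$ gates.
It suffices to show that $S>m^{(c-\eta/2)\ell}$, and since $c<1$, we may assume $S\leq m^\ell$.

\medskip\noindent\emph{High degree is rare.}
Fix a nonoutput gate~$\alpha$ and an integer $s<v\leq2s$.
For every fixed hypergraph~$X$, each input of~$C$ evaluated at $X[y]$ depends on at most $r$ bits of~$y$.
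So Lemma~\ref{lem:layers} with $i=h-1$ and $w=r$ gives
\[ \Pr_{\rho\sim\Rr_q}[\deg(\alpha,X,\rho)\geq v]\leq\bigl(9qr(18D)^{h-2}\bigr)^v+m^{-3\ell}\leq m^{-bv}. \]
Here we used $bv\leq2\ell$ and $9qr(18D)^{h-2}=O_{h,r}(m^{-a}\log^{h-2}m)\leq m^{-b}/2$.
Define
\[ \pi_{\alpha,v}(\rho)=\Pr_{X\sim\mu_p}[\deg(\alpha,X,\rho)\geq v]. \]
Averaging the previous bound over $X\sim\mu_p$ yields
\begin{equation}\label{eq:rare}
\E_{\rho\sim\Rr_q}[\pi_{\alpha,v}(\rho)]\leq m^{-bv}.
\end{equation}

\medskip\noindent\emph{Two small hypercliques have few edges.}
Let $K=K_{B_1}\cup K_{B_2}$, where $|B_1|,|B_2|\leq s<v=|B_1\cup B_2|$.
Extend $B_1$ to an $s$-subset of $B_1\cup B_2$.
An edge of~$K$ either lies inside this subset, or lies inside~$B_2$ and contains one of the other $v-s$ vertices.
Since $\binom{s-1}{r-1}=\frac rs\binom sr$ and $\binom sr\leq(s/\ell)^r\binom\ell r$, we get
\[ |K|\leq\binom sr+(v-s)\binom{s-1}{r-1}\leq\frac{\gamma^r\ell+r\gamma^{r-1}(v-s)}{\ell}\binom\ell r. \]
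Together with $bs\geq b\gamma\ell-1$, this gives
\begin{equation}\label{eq:cost}
p^{-|K|}\leq m^{\gamma^r\ell+b(v-s)}\leq m^{bv-c\ell+1}.
\end{equation}

\medskip\noindent\emph{The union bound.}
Fix a restriction~$\rho$ whose set~$A$ of free vertices satisfies $2\ell\leq|A|\leq4\ell$.
By Lemma~\ref{lem:good}, $G\sim\mu_p$ is good for~$A$ with probability at least $1-16^\ell/(\ell-s)!$.
This is at least $1/2$, because $\ell-s\geq(1-\gamma)\ell$ and $\ell$ is large.
For each good~$G$, the conclusion of Lemma~\ref{lem:trace} holds for some nonoutput gate~$\alpha$ and one of at most $4^{|A|}\leq256^\ell$ pairs $(B_1,B_2)$.
For a fixed gate and a fixed pair with $|B_1\cup B_2|=v$, apply Lemma~\ref{lem:adding} to $K=K_{B_1}\cup K_{B_2}$ and $\mathcal X=\{X:\deg(\alpha,X,\rho)\geq v\}$.
Using~\eqref{eq:cost} and summing over the gates and the pairs, we obtain
\begin{equation}\label{eq:union}
\frac12\leq256^\ell\sum_{\alpha\text{ nonoutput}}\ \sum_{v=s+1}^{2s}m^{bv-c\ell+1}\,\pi_{\alpha,v}(\rho).
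\end{equation}

Finally, let $\rho\sim\Rr_q$.
Then $|A|$ has mean $3\ell$ and variance at most $3\ell$.
By Chebyshev's inequality, $2\ell\leq|A|\leq4\ell$, and hence~\eqref{eq:union} holds, with probability at least $1-3/\ell\geq1/2$.
The right-hand side of~\eqref{eq:union} is always nonnegative, so its expectation is at least $1/4$.
By~\eqref{eq:rare}, this expectation is at most $256^\ell\cdot S\cdot\ell\cdot m^{1-c\ell}$.
Therefore
\[ S\geq\frac{m^{c\ell-1}}{4\ell\cdot256^\ell}>m^{(c-\eta/2)\ell}, \]
where the last inequality holds because $\ell$ and~$m$ are large.
\end{proof}

\section{The Orthogonal Vectors Bound at Every Fixed Depth}\label{sec:ov}

For completeness, we spell out a version of the reduction of~\cite{CLSS26} and apply it as in~\cite[Section~7]{Chu26}.

\begin{proof}[Proof of Corollary~\ref{cor:ov}]
We may assume $h\geq2$ and $\varepsilon<1$.
Since $c_r\to1$, Theorem~\ref{thm:formal} gives integers $r,t,\ell_0$, depending only on $h$ and~$\varepsilon$, such that depth-$h$ circuits for $\ell$-$\Clique^r_m$ need $m^{(1-\varepsilon/2)\ell}$ gates whenever $\ell_0\leq\ell\leq m^{1/t}$.
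Put
\[ \kappa=rt+1,\qquad m=\lceil\log n\rceil^t,\qquad\lambda=\lfloor\log n/\log m\rfloor,\qquad\ell=k\lambda. \]
For large~$n$, we have $\ell_0\leq\ell\leq\log n\leq m^{1/t}$ and $n/m\leq m^\lambda\leq n$.

Each of the $k$ lists gets a vector for every $\lambda$-subset $Q\subseteq[m]$, with repetitions to reach length~$n$.
The vector of~$Q$ in list~$j$ has two kinds of coordinates.
\begin{itemize}
\item For each vertex~$u$ and each pair $\{i,i'\}\subseteq[k]$ of distinct lists, the entry is zero if $j\in\{i,i'\}$ and $u\notin Q$, and one otherwise.
\item For each $r$-subset $e\subseteq[m]$ and each map $\sigma\colon e\to[k]$, the entry is $\neg x_e$ if $\sigma^{-1}(j)\subseteq Q$, and zero otherwise.
\end{itemize}
There are at most $k^2m+k^rm^r\leq(\log n)^\kappa$ coordinates for large~$n$, and we pad with zeros to dimension~$d$.

The vectors of $Q_1,\ldots,Q_k$ have no common one of the first kind exactly when these sets are pairwise disjoint.
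They have none of the second kind exactly when every $r$-subset of the union is an edge.
All entries are literals or constants, so a depth-$h$ circuit for $k$-$\OV_{n,d}$ yields one for $\ell$-$\Clique^r_m$ with the same number of gates.
This number is thus at least $m^{(1-\varepsilon/2)k\lambda}\geq(n/m)^{k(1-\varepsilon/2)}\geq n^{k(1-\varepsilon)}$ for large~$n$.
\end{proof}

\section{Open Problems}\label{sec:open}

Our argument restricts only $m$ variables.
Accordingly, it stops near $2^{m^{1/(h-1)}}$ gates, the bound that the switching lemma gives for the parity of $m$ bits.
Chukhin~\cite[Section~9]{Chu26} asks whether the range of clique sizes can be pushed further for graphs.
Since the hyperclique function has $\binom mr$ variables, the question may be easier for large~$r$.

\begin{question}
For fixed $h\geq3$, are there $r\geq2$ and $\delta>1/(h-1)$ such that depth-$h$ circuits for $\ell$-$\Clique^r_m$ need $m^{\Omega(\ell)}$ gates for all sufficiently large $\ell\leq m^\delta$?
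\end{question}

\begin{thebibliography}{ALPPW26}

\bibitem[ALPPW26]{ALPPW26}
J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams.
Finding hypercliques faster than brute force.
arXiv:2611.05082, 2026.

\bibitem[Ama10]{Ama10}
K.~Amano.
$k$-Subgraph isomorphism on $\mathsf{AC}^0$ circuits.
\emph{Computational Complexity}, 19(2):183--210, 2010.

\bibitem[Bea90]{Bea90}
P.~Beame.
Lower bounds for recognizing small cliques on CRCW PRAM's.
\emph{Discrete Applied Mathematics}, 29(1):3--20, 1990.

\bibitem[BOW08]{BOW08}
E.~Blais, R.~O'Donnell, and K.~Wimmer.
Polynomial regression under arbitrary product distributions.
In \emph{COLT}, 2008.

\bibitem[Chu26]{Chu26}
N.~Chukhin.
Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors.
arXiv:2611.06231, 2026.

\bibitem[CIMY26]{CIMY26}
T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu.
The 3-uniform hyperclique hypothesis is false.
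arXiv:2611.06813, 2026.

\bibitem[CLSS26]{CLSS26}
T.~Choudhury, N.~Limaye, K.~Sreenivasaiah, and S.~Srinivasan.
New and improved concrete lower bounds for orthogonal vectors.
arXiv:2607.23799, 2026.

\bibitem[Dat26]{Dat26}
A.~Datta.
Public-key cryptography in $\mathsf{AC}^0$ against $\mathsf{AC}^0$ from circuit lower bounds.
arXiv:2612.38071, 2026.

\bibitem[Fis26]{Fis26}
N.~Fischer.
The hyperclique hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem[H{\aa}s86]{Has86}
J.~H{\aa}stad.
Almost optimal lower bounds for small depth circuits.
In \emph{STOC}, 1986.

\bibitem[H{\aa}s14]{Has14}
J.~H{\aa}stad.
On the correlation of parity and small-depth circuits.
\emph{SIAM Journal on Computing}, 43(5):1699--1708, 2014.

\bibitem[Lin26]{Lin26}
H.~Lin.
Average-case hardness of planted $k$-XOR and $k$-SUM in $\mathsf{AC}^0$ with applications to fine-grained cryptography.
arXiv:2612.39335, 2026.

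\bibitem[LRR17]{LRR17}
Y.~Li, A.~Razborov, and B.~Rossman.
On the $\mathsf{AC}^0$ complexity of subgraph isomorphism.
\emph{SIAM Journal on Computing}, 46(3):936--971, 2017.

\bibitem[Ros08]{Ros08}
B.~Rossman.
On the constant-depth complexity of $k$-clique.
In \emph{STOC}, 2008.

\bibitem[Tal17]{Tal17}
A.~Tal.
Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$.
In \emph{CCC}, 2017.

\bibitem[Tha22]{Tha22}
N.~Thapen.
Notes on switching lemmas.
arXiv:2202.05651, 2022.

\end{thebibliography}

\end{document}
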